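\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\brj}{\mathfrak{brj}}
\newcommand{\BRJ}{\mathfrak{BRJ}}
\newcommand{\Bj}{\mathfrak{Bj}}
\newcommand{\Me}{\mathfrak{Me}}
\newcommand{\der}{\mathfrak{der}}
\newcommand{\ev}{\bar 0}
\newcommand{\od}{\bar 1}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
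\DeclareMathOperator{\tr}{tr}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}

\begin{document}

\title[Melikyan and Brown superalgebras by hand]
{Melikyan and Brown superalgebras as generalized prolongs, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Bouarroudj, Grozman and Leites on the super Melikyan and
super Brown algebras, obtained by computer, is proved by hand, as is
their classification of simple modular Lie superalgebras with a
$2\times2$ Cartan matrix. The super Melikyan algebra is the contact
superalgebra $\fk(1|3)$ with $\fsl(2)$ replaced by $\osp(1|2)$, and
$\BRJ$ is a regrading of it. The super Brown algebras come from
sequences of roots in the plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
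The ground field $\K$ is algebraically closed of characteristic $p>2$.
As in \cite{BGL1}, $\fg'$ is the derived algebra, $\fc\fg$ is $\fg$ with
the grading operator added, and $\Pi$ is the change of parity. The
algebra $\cO(1;N)$ is spanned by the divided powers $t^{(k)}$, $k<p^N$;
we allow $N=\infty$.

The \emph{prolong} $(\fg_-,\fg_0)_*$ is the largest transitive
$\Z$-graded Lie superalgebra with non-positive part $\fg_-\oplus\fg_0$.
Its component of degree $k>0$ consists of all derivations of degree $k$
from $\fg_-$ to the sum of the lower components. It inherits any finer
grading of $\fg_-\oplus\fg_0$. The heights of the indeterminates are
unconstrained unless we say otherwise.

For a $2\times2$ matrix $A$ and a choice of parities, $\fg(A)$ is the
$\Z^2$-graded Lie superalgebra generated by its Cartan subalgebra $\fh$
and Chevalley generators $e_i,f_i$, in which every non-zero graded ideal
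meets $\fh$. We write $\ev$ for a zero diagonal entry at an even root.
The \emph{simplest} gradings $r=(10)$ and $(01)$ are given by
$\deg e_i=r_i$.

If $A_{12}=0$, then $e_1,f_1$ generate a proper ideal, and similarly for
$A_{21}$. So we assume $A_{12}A_{21}\ne0$. After rescaling its rows, $A$
is the Gram matrix of a symmetric $\K$-valued form
$\langle\cdot,\cdot\rangle$ on $\Z^2$, defined up to a factor. We call
$\langle\gamma,\gamma\rangle$ the \emph{norm} of $\gamma$. Two standard
facts will be used.
\begin{itemize}
\item[(F1)] If $A$ is invertible, a $\Z^2$-graded Lie superalgebra
generated by non-zero $e_i,f_i$ of weights $\pm\alpha_i$ that obey the
Chevalley relations maps onto $\fg(A)$.
\item[(F2)] $\fg(A)$ has an even non-degenerate invariant supersymmetric
form pairing $\fg_\gamma$ with $\fg_{-\gamma}$. For $u\in\fg_\gamma$ and
$v\in\fg_{-\gamma}$, we have $[u,v]=(u,v)h_\gamma$, where $h_\gamma$ acts
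on $\fg_\delta$ as $\langle\gamma,\delta\rangle$. See
\cite[Theorem 2.2]{Kac}, and \cite{BKLS} for the modular super case.
\end{itemize}

\subsection{Earlier results}
Bouarroudj, Grozman and Leites \cite{BGL1} found the superalgebras
$\Me$, $\brj$ and $\BRJ$ by computing prolongs with the package
\texttt{SuperLie}. They also announced the classification in rank~2.
The classification in all ranks, under some technical hypotheses, is in
\cite{BGL2}. Elduque \cite{El2} gave models of the superalgebras $\brj$,
and Kannan \cite{Kan} obtained $\brj(2;3)$ by semisimplification.
Krutov, Leites and Shchepochkina \cite{KLS} studied the Weisfeiler
regradings of the super Melikyan algebras.

The closest precedents for our model of $\Me$ are Elduque's description
\cite{El1} of the series $\Bj(1;N|7)$ of \cite{BjL} by the Tits
construction, and Skryabin's description of the Frank algebras \cite{Sk},
recalled in \cite{Sm}. The identity behind the model reflects the fact
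that, for $p=3$, $\osp(1|2)$ is the traceless part of Shestakov's
composition superalgebra $B(4,2)$, see \cite{EO}.

The other tools are also old. Reflections of Chevalley generators go back
to Weisfeiler and Kac \cite{WK}; for their present form, see
\cite{APS,A}. Lemma~\ref{ears} belongs to the theory of Conway and
Coxeter \cite{CC}, which Cuntz and Heckenberger \cite{CH} applied to
Weyl groupoids. Bounding a prolong by a centralizer is Tanaka's idea
\cite{T}, and the use of the Casimir element is Kostant's \cite{Ko}.

\subsection{Melikyan and Brown superalgebras}
For $p=3$, set $\fk=\fk(1;\underline1|1)$. Let
$\fm=\fm_{-2}\oplus\fm_{-1}$ be the Heisenberg superalgebra with
$\fm_{-1}=\cO(1;\underline1|1)/\mathrm{const}$ and $\fm_{-2}=\K$. Its
bracket is the $\fk$-invariant pairing $\int f\,dg$, with $dg$ taken
modulo the contact form. Here are the main theorem of \cite{BGL1} and
the classification that accompanies it.

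\begin{Theorem}\label{main}
In parts \textup{1)--3)}, let $p=3$.

\textup{1)} Let the indeterminate of degree $2$ have height $N$. Then
$(\fm,\fc\fk)_*=\Me(3;N|3)\oplus\K d$, where $d$ is odd and the ideal
$\Me(3;N|3)=(\fm,\fc\fk')_*$ is simple of superdimension
$6\cdot3^N|6\cdot3^N$. This ideal is not isomorphic to any
$\Bj(1;M|7)$.

\textup{2)} The pair $(\fm,\fc\fk')$ has a simple partial prolong
$\brj(2;3)$ of superdimension $10|8$. Its even part is the Brown algebra
$\mathfrak{br}(2)$, and its Cartan matrices are
\[
1)\ \mat0{-1}{-2}1,\qquad 2)\ \mat0{-1}{-1}{\ev},\qquad
3)\ \mat1{-1}{-1}{\ev}.
\]
The first two are related by an odd reflection.

\textup{3)} Let $\fg=\brj(2;3)$ and $\fp=\Me(3;\infty|3)\oplus\K d$.
\begin{itemize}
\item For matrix \textup{1)} and $r=(10)$, the prolong
$(\fg_-,\fg_0)_*$ is $\Me(3;\infty|3)$.
\item For matrix \textup{1)} and $r=(01)$, it is $\fp$ regraded. Its
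components of degree $\le1$ generate $\brj(2;3)$.
\item For matrix \textup{2)} and $r=(10)$, the prolong
$(\fg_-,\der_0\,\fg_-)_*$ is again $\fp$ regraded. Its components of
degree $\le1$ generate a simple superalgebra $\BRJ$, and
$\BRJ\simeq\Me(3;1|3)$.
\end{itemize}

\textup{4)} For $p=5$, there is a simple Lie superalgebra $\brj(2;5)$ of
superdimension $10|12$ with even part $\mathfrak{sp}(4)$ and Cartan
matrices $1)\ \mat0{-1}{-2}1$ and $2)\ \mat0{-4}{-3}2$. For both
matrices and both simplest gradings, it is the prolong of its
non-positive part.
\end{Theorem}

\begin{Theorem}\label{rank2}
A finite dimensional simple Lie superalgebra with non-zero odd part and
a $2\times2$ Cartan matrix is isomorphic to $\fsl(1|2)$, $\osp(1|4)$,
$\osp(3|2)$, or, for $p=3$ and $5$, to $\brj(2;p)$.
\end{Theorem}

\begin{Remark}
The theorem in \cite{BGL1} says briefly that a prolong ``yields'' or
``returns'' a simple superalgebra. We have spelled this out according to
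the descriptions given there, which pass to $\fc\fk'$, enlarge $\fg_0$ to
$\der_0\,\fg_-$ in order to define $\BRJ$, and take simple parts. For the
last two prolongs in part 3), the dimensions printed there are those for
$N=1$; the unconstrained prolongs are infinite dimensional. The
isomorphism $\BRJ\simeq\Me(3;1|3)$ is not stated in \cite{BGL1}; in view
of \cite{KLS}, we claim no priority for it. The two remaining theorems of
\cite{BGL1}, which list prolongs of other algebras, are not treated here.
No result of \cite{BGL1} is used below.
\end{Remark}

\section{A description of $\fg(A)$ in rank 2}

A \emph{base} is a pair of roots $\{\alpha,\beta\}$ such that root
vectors of weights $\pm\alpha,\pm\beta$ are Chevalley generators for the
Gram matrix of the pair. We write $e_\gamma$ for a root vector, and
$f_\gamma=e_{-\gamma}$. Given a base, set
\begin{equation}\label{ck}
\begin{aligned}
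&c_k=k\bigl(\langle\alpha,\beta\rangle
 +\tfrac{k-1}2\langle\alpha,\alpha\rangle\bigr)
 &&\text{for $\alpha$ even},\\
&c_{2l}=l\langle\alpha,\alpha\rangle,\quad
 c_{2l+1}=\langle\alpha,\beta\rangle+l\langle\alpha,\alpha\rangle
 &&\text{for $\alpha$ odd}.
\end{aligned}
\end{equation}
Let $m=m(\alpha)$ be the least $m\ge0$ with $c_{m+1}=0$. Since $c_1\ne0$
and $c_{2p}=0$, it exists and is positive.

\begin{Lemma}\label{refl}
The roots $\beta+k\alpha$ are those with $0\le k\le m$. The only
multiple $k\alpha$ with $k>1$ that can be a root is $2\alpha$; it is a
root exactly when $\alpha$ is odd of non-zero norm. All these roots have
multiplicity $1$. The pair $\{-\alpha,\beta+m\alpha\}$ is a base with
non-zero off-diagonal entry.
\end{Lemma}

\begin{proof}
A vector of positive weight killed by $f_\alpha$ and $f_\beta$ is zero.
Applied to $[e_\alpha,e_\alpha]$, this gives the claim on multiples. By
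induction,
\[
[f_\alpha,(\ad e_\alpha)^ke_\beta]=\pm c_k(\ad e_\alpha)^{k-1}e_\beta.
\]
Further, $[f_\beta,(\ad e_\alpha)^ke_\beta]$ is a multiple of
$(\ad e_\alpha)^{k-1}e_\alpha$, which vanishes if $k\ge3$, or if $k=2$
and $c_2=0$. This gives the string. By (F2), suitable vectors of weights
$\mp\alpha$ and $\pm(\beta+m\alpha)$ obey the Chevalley relations. As
$c_1\cdots c_m\ne0$, they generate $e_\beta$ and $f_\beta$, and
$[f_\alpha,e_{\beta+m\alpha}]\ne0$.
\end{proof}

\subsection{The sequence of roots}
Reflecting repeatedly, we obtain bases $\{-r_{i-1},r_i\}$, $i\in\Z$, with
\begin{equation}\label{rec}
r_{i-1}+r_{i+1}=m_ir_i,\qquad m_i=m(r_i).
\end{equation}
The determinant $\det(r_i,r_{i+1})=\pm1$ is constant, so the $r_i$ turn
steadily around the origin. No root lies strictly between the rays of
$r_i$ and $r_{i+1}$, since its coordinates in a base would have opposite
signs. Hence \emph{$\fg(A)$ is finite dimensional if and only if the
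sequence $(r_i)$ is periodic}. In that case the roots are the $r_i$ and
the doubles of the odd $r_i$ of non-zero norm, each of multiplicity~1.

\begin{Lemma}\label{ears}
If $(r_i)$ is periodic, the sequence $(m_i)$ contains one of the strings
$(1,1)$, $(1,2)$, $(2,1)$, $(1,3,1)$.
\end{Lemma}

\begin{proof}
Look at the longest vector in the Euclidean metric. It shows that
\begin{equation}\label{star}
\text{a periodic solution of \eqref{rec} with $\det(r_i,r_{i+1})=\pm1$
has some $m_i\le1$.}
\end{equation}
If no two 1's are adjacent, \emph{delete} all $r_i$ with $m_i=1$. What
remains is again such a solution, with each $m_j$ lowered by the number
of deleted neighbors. Apply \eqref{star} to it.
\end{proof}

\subsection{Proof of Theorem \ref{rank2}}
By Lemma~\ref{ears}, there is a base with $m(\alpha)=1$ and
$m(\beta)\le3$. Scale the form so that $\langle\alpha,\beta\rangle=-1$.
By \eqref{ck}, a root of this base has
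\begin{itemize}
\item $m=1$ if it is even of norm 2, or odd of norm 0;
\item $m=2$ if it has norm 1, or if $p=3$ and it is even of norm $\ne2$;
\item $m=3$ if $p>3$ and it is even of norm $2/3$;
\end{itemize}
and in no other case. Let $\nu$ be the norm of $\beta$. If $m(\beta)=1$,
we get a Cartan matrix of $\fsl(1|2)$. If $\nu=1$, we get one of
$\osp(1|4)$ for $\alpha$ even, and of $\osp(3|2)$ for $\alpha$ odd. In
the two remaining cases $\beta$ is even, so $\alpha$ is odd of norm~0.

\emph{Case $p=3$ and $\nu\ne1,2$.} For $\nu=0$, we get matrix 2) of
$\brj(2;3)$. Let $\nu\notin\mathbb F_3$. The roots following $\beta$ are
$\gamma=\alpha+2\beta$, $\alpha'=5\alpha+9\beta$ and
$\beta'=4\alpha+7\beta$. Indeed, $\gamma$ is odd of norm $\nu-1$ and
$\langle-\beta,\gamma\rangle=\nu+1$, so $m(\gamma)=5$; and $\alpha'$ is
odd of norm~0. The base $\{-\alpha',\beta'\}$ is of the same kind as
$\{\alpha,\beta\}$, with $\nu-2$ in place of $\nu$. So $(m_i)$ has period
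$(1,2,5)$. Two deletions give $(1,4)$ and then $(2)$, contrary to
\eqref{star}.

\emph{Case $p>3$ and $\nu=2/3$.} Reflection in $\beta$ preserves the
parities and the Gram matrix. Reflection in $\alpha$ gives the odd root
$\gamma=\alpha+\beta$ of norm $-4/3$, with
$\langle-\alpha,\gamma\rangle=1$. Hence $m(\gamma)=2l$, where $1<l<p$ and
$4l\equiv3\pmod p$. Reflection in $\gamma$ again preserves the parities
and the Gram matrix. So $(m_i)$ has period $(1,3,1,2l)$. Two deletions
give $(1,2l-2)$ and then $(2l-4)$. By \eqref{star}, $l=2$. Hence $p=5$,
and we get matrix 2) of $\brj(2;5)$. \qed

\subsection{A description of $\brj(2;3)$ and $\brj(2;5)$}\label{brj}
Give $(x,y)\in\Z^2$ the parity $x+y$ and the norm $y^2-4x^2$. The Gram
matrix of
\[
\alpha_1=(1,-2),\qquad\alpha_2=(0,1)
\]
is matrix 1), up to scaling of the rows. Define $\brj(2;p)$ as the
corresponding $\fg(A)$. Formulas \eqref{ck} and \eqref{rec} give the
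following roots, which are followed by their negatives:
\[\small
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|cccccccc|}\hline
p=3&r_i&(0,1)&(1,2)&(1,1)&(1,0)&(1,-1)&(1,-2)&&\\
&m_i&4&1&2&2&2&1&&\\ \hline
p=5&r_i&(0,1)&(1,2)&(1,1)&(2,1)&(1,0)&(2,-1)&(1,-1)&(1,-2)\\
&m_i&4&1&3&1&4&1&3&1\\ \hline
\end{array}
\]
The other roots are $(0,\pm2)$ and $(\pm2,0)$. So the superdimensions
are $10|8$ and $10|12$.

Up to changing the signs of $x,y$ and, for $p=5$, interchanging them, the
bases are $\{\alpha_1,\alpha_2\}$, its odd reflection
$\{(-1,2),(1,-1)\}$, and, for $p=3$, $\{(1,0),(-1,1)\}$. Their matrices
are those of Theorem~\ref{main}.

The roots $(0,2)$ and $(1,-1)$ give Chevalley generators in the even
part, with matrix $\mat2{-1}{-1}{\ev}$ for $p=3$ and $\mat2{-1}{-2}2$
for $p=5$. These are the matrices of $\mathfrak{br}(2)$ and
$\mathfrak{sp}(4)$, which have dimension 10. By (F1), they are the even
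parts.

Let $\fn$ be the subalgebra generated by $f_1,f_2$. As $A$ is invertible,
a non-zero graded ideal contains a Chevalley generator, hence
everything. So a weight vector killed by $\fn$ generates the whole
algebra as an ideal, and must have the lowest weight. Thus the vectors
killed by $\fn$ form a line. Every non-zero ideal contains this line,
since $\fn$ acts nilpotently. Therefore $\brj(2;p)$ is simple.

\section{A description of $\Me(3;N|3)$}

In this section, $p=3$.

\subsection{The non-positive part}\label{nonpos}
The generating functions
$1,\theta,\tau,\tau\theta,\tau^{(2)},\tau^{(2)}\theta$ form a basis
$k_{-2},\dots,k_3$ of $\fk$, with $k_j$ of weight $j$. The first five
span the simple ideal $\fs=\fk'=\osp(1|2)$. Set $d=k_3$. The operator
$\ad k_{-1}$ maps $k_j$ to a non-zero multiple of $k_{j-1}$ for $j>-2$,
and
\begin{equation}\label{ranks}
\text{$k_0,k_1,k_2,k_3$ act on $\fs$ with ranks $4,4,3,2$.}
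\end{equation}

The adjoint module of $\fk$ consists of the densities of weight $-1$.
The differential modulo the contact form is an odd invariant map from
functions to densities of weight $\frac12=-1$. Its kernel is the
constants, and its image is $\fs$. Hence $\fm_{-1}\simeq\Pi\fs$ as a
$\fk$-module. The bracket of $\fm$ then becomes a $\fk$-invariant form
$(\cdot,\cdot)$ on $\fs$. It is proportional to the supertrace form, and
we normalize it by $(a,b)=-2\tr(ab)$ on $\fs_{\ev}=\fsl(2)$.

Below, formulas are written for even $a,b,c\in\fs$ and extended by the
Sign Rule. Equivalently, $a,b,c$ are even elements of $\fs$ tensored with
a Grassmann algebra.

\begin{Lemma}\label{cross}
The following map vanishes on $\fs$:
\[
T(a,b,c)=[[a,b],c]+[[a,c],b]-(a,b)c-(a,c)b+2(b,c)a.
\]
\end{Lemma}

\begin{proof}
The map $T$ is symmetric in $b,c$, and by the Jacobi identity
\[
T(a,b,c)-T(b,a,c)=3\bigl([[a,b],c]+(b,c)a-(a,c)b\bigr)=0.
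\]
By invariance, $(T(a,b,c),e)$ is also symmetric in $a,e$. So it is a
supersymmetric 4-linear form. It vanishes if three arguments are odd,
since $\dim\fs_{\od}=2$. Otherwise two arguments are even, and it
suffices to check that
\[
(\ad b)^2a=(a,b)b-(b,b)a\qquad\text{for }b\in\fsl(2),\ a\in\fs.
\]
For even $a$, this is the formula for the double vector product. On the
2-dimensional module $\fs_{\od}$, it reads $b^2=-4\det b$. This is the
Cayley--Hamilton identity, because $4=1$.
\end{proof}

\subsection{The model}
For $\varphi\in\cO(1;N)$ and $a\in\fs$, take symbols $L_\varphi$,
$J^a_\varphi$, $G^a_\varphi$, $Q_\varphi$, linear in $\varphi$ and $a$.
They span
\[
K_N=(\K\oplus\fs\oplus\Pi\fs\oplus\Pi\K)\otimes\cO(1;N),
\]
which has superdimension $6\cdot3^N|6\cdot3^N$. Let
$\lambda=-1,\,0,\,-\frac12,\,\frac12$ for $X=L,\,J^a,\,G^a,\,Q$,
respectively, and set
\begin{equation}\label{br}
\begin{aligned}
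{}[L_\varphi,X_\psi]&=X_{\varphi\psi'+\lambda\varphi'\psi},&
[J^a_\varphi,J^b_\psi]&=J^{[a,b]}_{\varphi\psi},\\
[J^a_\varphi,G^b_\psi]&=G^{[a,b]}_{\varphi\psi}+(a,b)Q_{\varphi'\psi},&
[G^a_\varphi,Q_\psi]&=-J^a_{\varphi\psi},\\
[G^a_\varphi,G^b_\psi]&=2(a,b)L_{\varphi\psi}
 +J^{[a,b]}_{\varphi'\psi-\varphi\psi'},\qquad&
[J^a_\varphi,Q_\psi]&=[Q_\varphi,Q_\psi]=0.
\end{aligned}
\end{equation}
With $\fsl(2)$ in place of $\fs$, these are the familiar brackets of
$\fk(1|3)$. Assign weights $(x,y)$ as follows:
\[
L_{t^{(n)}}:(2n-2,0),\quad G^{k_j}_{t^{(n)}}:(2n-1,j),\quad
J^{k_j}_{t^{(n)}}:(2n,j),\quad Q_{t^{(n)}}:(2n+1,0).
\]
In the grading by $x$, the negative part is $\fm$, with basis $L_1$ and
$v_j=G^{k_j}_1$, where $|j|\le2$. The component of degree 0 is
$\fc\fs=\K L_t\oplus J^\fs_1$, and we identify $k_j$ with $J^{k_j}_1$.
The element $d$ preserves the bracket and the form of $\fs$. So it acts
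on $K_N$ as a derivation of weight $(0,3)$ and square~0.

\begin{Lemma}\label{model}
$K_N\oplus\K d$ is a Lie superalgebra, and the centralizer of $\fm$ in it
is $\K L_1$. Each of its non-zero ideals contains $K_N$. Both $K_N$ and
its even part are simple.
\end{Lemma}

\begin{proof}
The first formula in \eqref{br} is the action of vector fields on
densities. The others involve only the product of densities, the
differential of a function, and the Wronskian of two densities of weight
$-\frac12$. These operations are invariant, so the Jacobi identity holds
for every triple containing an $L$.

For the triples $JJQ$, $JQQ$, $GQQ$, $QQQ$, all terms vanish. For $JJJ$,
$JJG$, $JGQ$, the identity follows at once from the Jacobi identity of
$\fs$ and the invariance of the form. For the three remaining triples,
\eqref{br} gives
\begin{gather*}
\sum_{\rm cyc}[[G^a_\varphi,G^b_\psi],Q_\chi]
 =(a,b)\,Q_{2\varphi\psi\chi'+(\varphi\psi)'\chi
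 -(\psi\chi)'\varphi-(\varphi\chi)'\psi},\\
[[J^a_\varphi,G^b_\psi],G^c_\chi]+[G^b_\psi,[J^a_\varphi,G^c_\chi]]
 -[J^a_\varphi,[G^b_\psi,G^c_\chi]]=J^{T(a,b,c)}_{\varphi'\psi\chi},\\
\sum_{\rm cyc}[[G^a_\varphi,G^b_\psi],G^c_\chi]
 =\sum_{\rm cyc}G^{T(a,b,c)}_{\varphi'\psi\chi}
 +([a,b],c)\sum_{\rm cyc}Q_{(\varphi''\psi-\varphi\psi'')\chi}.
\end{gather*}
The $Q$-terms cancel, and $T=0$ by Lemma~\ref{cross}.

An element commuting with $L_1$ has constant coefficients. If it also
commutes with $\fm_{-1}$, then \eqref{br} shows that it lies in
$\K L_1$. In particular, the center is zero. This gives the extra axiom
needed for $p=3$: for odd $u$, the element $[u,[u,u]]$ is central by the
Jacobi identity, hence zero.

Since $\fm$ acts locally nilpotently, a non-zero ideal of $K_N$ or of
$K_N\oplus\K d$ contains $L_1$, and so all $X_1=[L_1,X_t]$. Brackets with
the $J^a_1$ give all $J^b_\varphi$ and $G^b_\varphi$. Then
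$[G^a_1,G^b_\varphi]$ gives $L_\varphi$, and $[J^a_t,G^b_\varphi]$ gives
$Q_\varphi$. The same argument works in the even part, which is spanned
by $L$, $J^{\fs_{\ev}}$ and $G^{\fs_{\od}}$, with $\fm_{\ev}$ in place
of $\fm$.
\end{proof}

\subsection{Proof of part 1) of Theorem \ref{main}}
Let $\fp=(\fm,\fc\fk)_*$. By Lemma~\ref{model}, it contains
$K_\infty\oplus\K d$. Let $Z_n$ be the centralizer of $L_1$ in $\fp_n$.
Then $Z_0=\fk$ and $[Z_n,\fm_{-1}]\subset Z_{n-1}$. For homogeneous
$u\in Z_n$ and $v,v'\in\fm_{-1}$, the equality $[u,[v,v']]=0$ gives
\begin{equation}\label{sym}
[[u,v],v']=\pm[[u,v'],v].
\end{equation}

\emph{We have $Z_1=\K Q_1$.} Let $u\in Z_1$ have weight $(1,w)$. The
space $U=[u,\fm_{-1}]$ is spanned by some of the $k_j$. By \eqref{sym},
each element of $U$ kills the kernel of $\ad u$ on $\fm_{-1}$. So it acts
on $\fm_{-1}$ with rank at most $\dim U$.

As $v_0$ is odd, $2[[u,v_0],v_0]=[u,[v_0,v_0]]=0$. The annihilator of
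$v_0$ in $\fk$ is $\Span(k_0,k_3)$. Hence $[u,v_0]=0$ unless $w=0$ or
$3$, and for $w=0$ we achieve this by subtracting a multiple of $Q_1$.
Thus $U\subset\Span(k_0,k_3)$ if $w\ne3$, by \eqref{sym}, while
$U\subset\Span(k_1,k_2,k_3)$ if $w=3$. In each list, \eqref{ranks}
excludes the elements one after another, from left to right. So $U=0$,
and $u=0$.

\emph{We have $Z_n=0$ for $n\ge2$.} If $u\in Z_2$, then
$[u,v]=\ell(v)Q_1$ for a linear form $\ell$. Since $\ad Q_1$ is injective
on $\fm_{-1}$, formula \eqref{sym} for independent $v,v'$ gives $\ell=0$.
So $Z_2=0$, and the higher $Z_n$ vanish by transitivity.

Now let $u\in\fp_n$, $n\ge1$. As $L_1\in[\fm_{-1},\fm_{-1}]$, induction
gives $[L_1,u]\in[\fm_{-1},\fp_{n-1}]\subset K_\infty$. The operator
$\ad L_1$ is surjective on $K_\infty$. So
$u\in K_\infty+Z_n=K_\infty$. Therefore
\[
\fp=K_\infty\oplus\K d,\qquad(\fm,\fc\fs)_*=K_\infty.
\]

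Imposing the height $N$ means imposing $(\ad L_1)^{3^N}u=0$, which
replaces $K_\infty$ by $K_N$. Thus $\Me(3;N|3)=K_N$. The heights of the
other two even indeterminates play no role, because the derivations
$\delta=(\ad v_{\pm1})^3$ vanish. Indeed, let $u$ be a weight vector of
least degree with $\delta u\ne0$. Then $\delta u$ commutes with $\fm$, so
$u$ has weight $(1,\mp3)$, and $\fp$ has no such weight.

Finally, by its definition, $\Bj(1;M|7)$ is a subalgebra of $\fk(1;M|7)$
that contains $\partial_t$ and has an 8-dimensional component
$\Bj_0\subset\mathfrak{co}(7)$. Its even part acts on functions modulo
the odd indeterminates. The kernel contains
$\Bj_0\cap\mathfrak o(7)\ne0$ but not $\partial_t$. So this even part is
not simple, unlike that of $K_N$. \qed

\subsection{Proof of part 2) of Theorem \ref{main}}\label{part2}
By \eqref{br}, the space
\[
\fg=\Span(L_1,\ L_t,\ L_{t^{(2)}},\ G^a_1,\ G^a_t,\ J^a_1\mid a\in\fs)
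\]
is a subalgebra of superdimension $10|8$. It is the partial prolong with
first component $G^\fs_t$. Indeed, in degree 2, a term $J^a_t$ is
excluded by the term $(a,b)Q_1$ of its bracket with $G^b_1$. In degree 3,
a term $Q_t$ is excluded by the bracket with $L_1$, and then
$G^a_{t^{(2)}}$ is excluded by the term $J^{[a,b]}_t$ of its bracket with
$G^b_1$. The higher components vanish by transitivity.

The vectors $e_1=G^{k_{-2}}_t$, $f_1=v_2$, $e_2=k_1$, $f_2=k_{-1}$ have
weights $\pm\alpha_1,\pm\alpha_2$. The weights $\pm(1,-3)$ and $(2,-4)$
do not occur. So $[e_1,f_2]=[e_2,f_1]=[e_1,e_1]=0$, and $[e_1,f_1]$
commutes with $e_1$. By \eqref{br}, $[e_1,f_1]$ does not commute with
$e_2$, while $[e_2,f_2]$ is a non-zero multiple of $k_0$. After scaling,
we thus have the Chevalley relations for matrix 1). By (F1) and
comparison of dimensions, $\fg\simeq\brj(2;3)$, with the same weights.
The remaining claims were proved in \S\ref{brj}. \qed

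\section{A description of the prolongs of $\brj(2;p)$}

Let $\fg=\brj(2;p)$, where $p=3$ or $5$. For matrix 1), the gradings
$r=(10)$ and $(01)$ are $\deg=x$ and $\deg=2x+y$. For matrix 2), they are
$\deg=x+y$ and $\deg=2x+y$. Fix one of them, and let $\fq\supset\fg$ be
$(\fg_-,\fg_0)_*$ or $(\fg_-,\der_0\,\fg_-)_*$.

The subalgebra $\fn$ is spanned by the root vectors with $x<0$, together
with $f_2$ and $[f_2,f_2]$. The span of the root vectors with $x=-1$ has
superdimension $2|3$ for both values of $p$; we denote it by $\fm_{-1}$
in both cases.

\begin{Lemma}\label{low}
\textup{(i)} Every element of $\fq$ killed by $\fn$ lies in $\fg$.

\textup{(ii)} If $\fr\ne\fq$ is a $\Z^2$-graded $\fg$-submodule of $\fq$,
then there is a weight vector $u\notin\fr$ with $[\fn,u]\subset\fr$.

\textup{(iii)} If $[u,\fm_{-1}]\subset\fm_{-1}$ and $[f_2,u]\in\fh$, then
$[f_2,u]\in\K[f_2,e_2]$.
\end{Lemma}

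\begin{proof}
Let $\fn_*$ be the span of the root vectors of $\fn$ other than $f_1$. It
is normalized by $e_1$ and $f_1$, and both of these act with square~0.

(i) For $\deg=x$ or $2x+y$, we have $\fg_-\subset\fn$, and transitivity
applies. For $\deg=x+y$, we have $\fg_-\subset\fn_*\oplus\K e_1$. So if a
weight vector $w\ne0$ is killed by $\fn$, then $w$ or $[e_1,w]$ is a
non-zero vector killed by $\fg_-$. This vector lies in $\fg$ by
transitivity. As $\fg$ is simple, it has the lowest degree, $-3$. Hence
$\deg w<0$ and $w\in\fg$.

(ii) The algebra $\fn_*$ does not raise $\deg$, and it lowers $3x+2y$. In
the lowest non-zero component of $\fq/\fr$, take a weight vector $w$ with
the least $3x+2y$. It is killed by $\fn_*$. Take $f_1w$ if this is
non-zero, and $w$ otherwise.

(iii) The supertrace on $\fm_{-1}$ is a non-zero linear form on the plane
$\fh$, since $\fh$ contains an element acting on $\fm_{-1}$ as the
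identity. It vanishes on the commutators $[f_2,u]$ and $[f_2,e_2]\ne0$.
\end{proof}

So, to prove $\fq=\fr$ for some $\fr\supset\fg$, it suffices to
\emph{correct} the vector $u$ of (ii), that is, to subtract an element of
$\fr$ so that $f_1$ and $f_2$ kill the difference. This contradicts (i).
Let $\mu=(x,y)$ denote the weight of $u$.

\subsection{Proof of part 3) of Theorem \ref{main}}
For $\deg=x$, the non-positive part of $\fg$ is $\fm\oplus\fc\fs$, and
part 1) applies. Let $\fq$ be one of the other two prolongs.

The weights of $\fp/\fg$ are $(0,3)$, $(1,0)$, and weights with $x\ge2$,
$|y|\le2$. All of them have $2x+y\ge2$ and $x+y\ge0$. So $\fp_-=\fg_-$ in
both gradings, and $\fp_0=\fg_0$ for $\deg=2x+y$. A vector of degree
$\ge0$ killed by $\fg_-$ would generate an ideal not containing $L_1$. So
$\fp$ is transitive in the new grading, and $\fp\subset\fq$. We apply
Lemma~\ref{low} with $\fr=\fp$; then $\deg\mu\ge0$.

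If $x>0$, then $u$ defines a derivation from $\fm$ to $\fp$ of degree
$x$. Since $\fp$ is the prolong of $(\fm,\fc\fk)$, we can subtract an
element of $\fp$ so that $[\fm,u]=0$. Then $[f_2,u]\in\fp$ also commutes
with $\fm$, and so it is zero. If $\mu=0$, we correct $u$ by an element
of $\fh$.

Otherwise $x\le0$ and $y>0$. Then $[f_1,u]=0$, because $(x-1,y+2)$ is not
a weight of $\fp$. By \S\ref{nonpos}, $\ad f_2$ maps $\fp_\mu$ onto
$\fp_{\mu-\alpha_2}$, and so $u$ can be corrected, unless $\mu$ is
$(0,1)$, $(-1,3)$ or $(0,4)$. The first of these is settled by
Lemma~\ref{low}(iii).

In the other two cases, $[u,\fm_{-1}]=0$. This is forced by the weights,
except that for $\mu=(0,4)$ we could have $[u,v_{-2}]=\kappa v_2$. But
then $0=[u,[v_{-2},v_{-2}]]=2\kappa[v_2,v_{-2}]$, so $\kappa=0$. Hence
$[f_2,u]\in\fp$ commutes with $\fm$. Its weight is not that of $L_1$, so
it is zero. Thus $\fq=\fp$.

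For $\deg=2x+y$, the components of degree $\le1$ lie in $\fg$ and
generate it. For $\deg=x+y$, they lie in $K_1$. They contain the
Chevalley generators of $\fg$, as well as $J^{k_{-2}}_t$ and
$G^{k_{-2}}_{t^{(2)}}$. The action of $\fs$ then gives all $J^a_t$ and
$G^a_{t^{(2)}}$. The brackets $[J^a_t,J^b_t]$ and $[J^a_t,G^b_\varphi]$
give the rest of $K_1$. So $\BRJ=K_1$, which is simple. \qed

\medskip
Counting the weights of $K_1$ recovers the dimensions computed in
\cite{BGL1} for $\BRJ$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|cccccccccc|}\hline
x+y&-3&-2&-1&0&1&2&3&4&5&6\\ \hline
\mathrm{sdim}&0|1&3|0&0|3&5|0&0|6&6|0&0|5&3|0&0|3&1|0\\ \hline
\end{array}
\]

\subsection{Proof of part 4) of Theorem \ref{main}}
In view of \S\ref{brj}, only the prolongs remain. Let $p=5$ and
$\fq=(\fg_-,\fg_0)_*$, and apply Lemma~\ref{low} with $\fr=\fg$. The norm
is now $x^2+y^2$, and the weights of $\fg$ form the octagon
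\[
O=\{(x,y): |x|\le2,\ |y|\le2,\ |x|+|y|\le3\}.
\]
Since $\deg\mu>0$, we have $x>0$ or $x+y>0$. By Lemma~\ref{low}(i),
$\mu-\alpha_1$ or $\mu-\alpha_2$ lies in $O$.

Let $\Omega$ be the Casimir element of the form (F2). On a vector of
weight $\mu$ killed by $\fn$, it acts as a scalar $c(\mu)$, equal to the
norm of $\mu$ plus a linear function. The Verma module with lowest weight
0 has such vectors of weights $0,\alpha_1,\alpha_2$. So
$c(\alpha_1)=c(\alpha_2)=0$, and
\[
c(x,y)=(y+2x)(y-2x-1).
\]
This vanishes at the lowest root $(-2,-1)$, so $\Omega\fg=0$. Hence $\fn$
kills $\Omega u$, and $\Omega u\in\fg$. But $\Omega u\in c(\mu)u+\fg$, so
$c(\mu)\equiv0\pmod5$. This leaves nine weights:
\[
(-1,2),\ (2,1),\ (0,1),\ (1,-2),\ (2,0);\qquad
(1,3),\ (2,-4),\ (3,-3),\ (3,-1).
\]

We need to know that a few brackets are non-zero. By (F2), for roots with
$\gamma+\delta+\varepsilon=0$, the condition $[e_\gamma,e_\delta]\ne0$ is
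symmetric in the three roots. It holds if $\gamma-\delta\notin O$ and
$\langle\gamma,\delta\rangle\ne0$, because $[f_\gamma,[e_\gamma,e_\delta]]$
is then a non-zero multiple of $e_\delta$. This test, applied to a
suitable pair in the triple, covers each bracket of non-opposite root
vectors used below.

\emph{The first five weights.} For $\mu=(-1,2)$, $(2,1)$ and $(0,1)$, we
have $\mu-\alpha_1\notin O$. Also $[f_2,u]$ is a multiple of
$[f_2,e_\mu]$: in the first two cases, because $e_\mu$ is not killed by
$\fn$, and in the third, by Lemma~\ref{low}(iii). For $\mu=(1,-2)$, we
have $\mu-\alpha_2\notin O$. The element $[f_1,u]\in\fh$ commutes with
$f_1$, so it is a multiple of $[f_1,e_1]$. In these four cases, a
multiple of $e_\mu$ corrects $u$.

For $\mu=(2,0)$, subtract a multiple of $e_\mu$ so that $f_{(2,1)}$ kills
$u$. Being central in $\fn$, this element then kills $[f_1,u]$ and
$[f_2,u]$. But it kills neither $e_{(1,2)}$ nor $e_{(2,-1)}$. So
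$[f_1,u]=[f_2,u]=0$.

\emph{The last four weights.} Here $\mu-\gamma\in O$ for just one simple
root $\gamma$, so $[f_\gamma,u]\ne0$. For positive roots, write
$\gamma\to\delta$ if $\gamma+\delta\notin O$ and
$[f_\delta,e_{\mu-\gamma}]\ne0$. Then $f_\gamma$ and $f_\delta$ commute,
so $[f_\gamma,u]\ne0$ implies $[f_\delta,u]\ne0$. Each of the following
chains ends at a root $\delta$ with $\mu-\delta\notin O$, which is
absurd.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|}\hline
\mu&\text{chain}&\mu-\delta\\ \hline
(1,3)&(0,1)\to(1,2)\to(2,0)&(-1,3)\\
(2,-4)&(1,-2)\to(1,0)&(1,-4)\\
(3,-3)&(1,-2)\to(1,0)&(2,-3)\\
(3,-1)&(1,-2)\to(2,0)\to(1,1)&(2,-2)\\ \hline
\end{array}
\]
Therefore $\fq=\fg$ for all three gradings. \qed

\end{document}
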